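\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.65cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Gal}{\mathcal G}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Integer values at algebraic nodes]
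{The Critical Growth of Entire Functions with Integer Values at Algebraic Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article determines the exact growth thresholds for entire functions
with integer data at algebraic nodes whose differences are irrational.

The first result concerns the progressions \(\kappa_j+\N_0\), with algebraic
shifts \(\kappa_j\), when the derivatives of order less than \(s_j\) are
integers on the \(j\)-th progression. Put \(s=\sum s_j\), and suppose that no
class of shifts modulo \(\Q\) carries more than two thirds of \(s\). Every
such function of exponential type less than \(\gamma s\), where
\(\gamma=0.843\ldots\) is Pisot's constant, is an exponential polynomial. For
real shifts, there is a continuum of other examples of type \(\gamma s\). In
particular, for every real algebraic irrational \(\kappa\), the least type of
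a transcendental entire function with integer values at all \(n\) and
\(n+\kappa\) is \(2\gamma\).

The second result gives the sharp type in Chudnovsky's theorem for entire
functions. If all derivatives of a transcendental entire function are
integers at \(k\) algebraic points \(a_j\), not all congruent modulo \(\Q\),
then its type at order \(k\) is at least
\(\prod_{i<j}|a_i-a_j|^{-2/k}\). This value is attained when the points are
real. Neither threshold involves the degrees or the denominators of the nodes.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:introduction}

The theory of integer-valued entire functions began with P\'olya's theorem:
an entire function of exponential type less than \(\log 2\) that maps
\(\N_0=\{0,1,2,\ldots\}\) into \(\Z\) is a polynomial \cite{Polya1915}. Pisot
showed that such a function is an exponential polynomial as long as its type
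is less than \(\gamma=0.843\ldots\), a constant defined by a condition on
logarithmic capacity \cite{Pisot1946}; see also Buck \cite{Buck1948}. The
central problem of the subject is to find, for a given set of nodes, the exact
growth at which this rigidity ends. It has been solved for few sets, a
well-known case being Gramain's theorem on the Gaussian integers
\cite{Gramain1981}. Waldschmidt's survey \cite{Waldschmidt2020} describes the
history and the links with transcendental numbers.

The problem becomes harder when there are \(s\ge2\) conditions per unit
length. For equally spaced nodes, rescaling Pisot's theorem gives the constant
\(\gamma s\). Gelfond considered the values of \(f,\ldots,f^{(s-1)}\) on
\(\N_0\) and obtained the bound \(s\log(1+e^{(1-s)/s})\) \cite{Gelfond1929}.
It was improved by Selberg, by Bundschuh and Zudilin, and by Welter
\cite{Selberg1941,BundschuhZudilin2004,Welter2005}, without reaching the known
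examples. Pisot's method rests on Hankel determinants and needs a set of nodes
closed under addition. It therefore fails already for
\(\N_0\cup(\N_0+\sqrt2)\). Algebraic nodes are accessible to Schneider's
method \cite{Waldschmidt1978,GMW1986}, but Liouville's inequality then
introduces losses that depend on their degree.

A parallel problem concerns derivatives of all orders at finitely many
points. Straus proved that a transcendental entire function whose derivatives
are all integers at \(k\) integer points has order at least \(k\)
\cite{Straus1950}. Sato and Straus studied the type at this critical order
\cite{SatoStraus1964}. Chudnovsky extended the bound on the order to arbitrary
algebraic points, and to meromorphic functions, with no loss from the degree
\cite{Chudnovsky1979}. His theorem leaves open the least possible type.

This article finds the exact constants in both problems for incommensurable
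real algebraic nodes. Theorem~\ref{thm:progressions} treats a union of shifted
progressions with multiplicities and total density \(s\). The threshold is
\(\gamma s\), provided that no class of shifts modulo \(\Q\) has density
greater than \(2s/3\). For two progressions with irrational difference, every
function below the threshold is a polynomial. Theorem~\ref{thm:points} shows
that the least type in Chudnovsky's theorem is
\(\prod_{i<j}|a_i-a_j|^{-2/k}\) whenever some difference \(a_i-a_j\) is
irrational. The lower bounds hold for complex algebraic nodes as well. The
irrationality hypotheses are essential to the proofs, and Gelfond's problem
for a single progression is not settled here.

Several ingredients are classical. Auxiliary functions that are linear in the
translates of \(f\) appear in the work of Gramain \cite{Gramain1981}, and
Perelli and Zannier used Siegel's lemma to produce recurrences with polynomial
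coefficients \cite{PerelliZannier1984}. The idea of making every conjugate of
an algebraic value small, by translating the polynomial variable of the
auxiliary function, is Chudnovsky's \cite{Chudnovsky1979}. Siegel's lemma
controls only finitely many translates, however, and each extrapolation step
loses those near the boundary of the controlled set. A sharp constant requires
that this loss be removed completely. For progressions, the lost translates
are recovered by a propagation property of overdetermined recurrences. For
finitely many points, the orders of vanishing are compared with an expanding
profile whose convexity compensates for the boundary.

Section~\ref{sec:framework} contains the definitions and the quoted results.
The analytic estimates for shifted progressions are proved in
Section~\ref{sec:interpolation} and applied in Section~\ref{sec:critical}.
Section~\ref{sec:points} deals with derivatives of all orders, and
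Section~\ref{sec:reductions} with the smallest configurations. Some questions
left open are listed in Section~\ref{sec:outlook}.

\section{Framework and notation}
\label{sec:framework}

This section introduces the measures of growth and the node systems, and then
states the arithmetic results used later.

\subsection{Growth and Pisot's constant}

For an entire function \(f\) and an integer \(k\ge1\), put
\[
\tau_k(f)=\limsup_{r\to\infty}r^{-k}\log\max_{|z|=r}|f(z)|.
\]
Thus \(\tau_1(f)\) is the exponential type. An exponential polynomial is a
finite sum \(\sum_\mu P_\mu(z)e^{\mu z}\) with \(P_\mu\in\C[z]\). Every
frequency \(\mu\) that occurs in it satisfies \(|\mu|\le\tau_1(f)\).

For \(0<r<\pi\), the set
\[
E_r=\{e^\zeta:|\zeta|\le r\}
\]
is a closed Jordan domain. Its logarithmic capacity is continuous and strictly
increasing in \(r\), and tends to zero with \(r\). The area of \(E_r\) exceeds
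\(\pi r^2\), so \(\capa E_r>r\); see \cite[Chapter~5]{Ransford1995}.

\begin{definition}[Pisot's constant]
The number \(\gamma\) is defined by \(\capa E_\gamma=1\).
\end{definition}

The only numerical information on \(\gamma\) needed below is \(0<\gamma<1\).

\subsection{Node systems}

\begin{definition}[Node systems and integrality]
A node system consists of algebraic numbers \(\kappa_1,\ldots,\kappa_p\),
distinct modulo \(\Z\), and positive integers \(s_1,\ldots,s_p\). Its density
is \(s=s_1+\cdots+s_p\). The jets of level \(n\in\N_0\) of an entire function
\(f\) are the vectors
\[
J_{j,n}f=\bigl(f^{(\sigma)}(\kappa_j+n)\bigr)_{0\le\sigma<s_j},
\qquad j\in\{1,\ldots,p\}.
\]
The function \(f\) is called integral on the system if all its jets have
entries in \(\Z\).
\end{definition}

\begin{definition}[Dispersed systems]
A node system is called dispersed if
\[
\sum_{i:\ \kappa_i-\kappa_j\in\Q}s_i\le\frac{2s}{3},
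\qquad j\in\{1,\ldots,p\}.
\]
\end{definition}

For instance, a system with \(p\ge2\), pairwise irrational differences and
equal multiplicities is dispersed.

List the nodes level by level as \(\lambda_0,\lambda_1,\ldots\), with
\(\kappa_j+n\) repeated \(s_j\) times. The differences
\(\delta_m=\lambda_m-m/s\) are then bounded. The entries of the jets of \(f\)
are the numbers
\[
\mathcal D_m f=f^{(\sigma_m)}(\lambda_m),
\qquad
\sigma_m=\#\{l<m:\lambda_l=\lambda_m\}.
\]

\subsection{Arithmetic results}

Three standard results will be used.

\begin{enumerate}[label=\textnormal{(A\arabic*)},leftmargin=*]
\item\label{A:Siegel}
\emph{Siegel's lemma} \cite[Chapter~2]{Baker1975}. A system of \(m\)
homogeneous linear equations in \(n\ge2m\) unknowns, with integer coefficients
of modulus at most \(U\ge1\), has a nonzero integer solution whose entries
have modulus at most \((nU)^{2m/n}\).

\item\label{A:G}
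\emph{The theorem of Chudnovsky, Andr\'e and Katz}
\cite[Section~3]{Andre2000}, \cite{DGS1994}. Let \(G\in\Z[[z]]\) have positive
radius of convergence and satisfy a nontrivial linear differential equation
over \(\Q(z)\). Then its homogeneous equation of minimal order is Fuchsian and
has rational exponents.

\item\label{A:trans}
\emph{The Hermite--Lindemann and Gelfond--Schneider theorems}
\cite[Chapters~1 and~2]{Baker1975}. Let \(\mu\ne0\) and let \(e^\mu\) be
algebraic. Then \(\mu\) is transcendental, and so is \(e^{\kappa\mu}\) for
every algebraic irrational \(\kappa\).
\end{enumerate}

The notations \(X\ll Y\) and \(X=O(Y)\) are used interchangeably.

\section{Interpolation on shifted progressions}
\label{sec:interpolation}

A node system is fixed throughout this section. Its algebraicity plays no role
here. The estimates are obtained by comparison with the equally spaced nodes
\(l/s\).

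\subsection{Uniqueness and displacement of zeros}

\begin{lemma}[Carlson-type uniqueness]
\label{lem:Carlson}
Let \(I\subset\{1,\ldots,p\}\) be nonempty, and let \(F\) be entire with
\(\tau_1(F)<\pi\sum_{j\in I}s_j\). If \(J_{j,n}F=0\) for all \(j\in I\) and
all large \(n\), then \(F=0\).
\end{lemma}

\begin{proof}
Put \(s'=\sum_{j\in I}s_j\) and suppose that \(F\ne0\). Apply Carleman's
formula \cite[Section~1.2]{Boas1954} in the right half-disk of radius \(R\).
The zeros contribute at least \(s'\log R-O(1)\). For any \(\tau>\tau_1(F)\),
the boundary integrals contribute at most \((\tau/\pi)\log R+O(1)\). Hence
\(\pi s'\le\tau_1(F)\), a contradiction.
\end{proof}

\begin{lemma}[Displacement of zeros]
\label{lem:displacement}
Let \(|x_l-l/s|\le A\) and \(|y_l-l/s|\le A\) for \(0\le l<m\). If an entire
function \(F\) is divisible by \(\prod_{l<m}(z-x_l)\), then
\[
\widetilde F(z)=F(z)\prod_{l<m}\frac{z-y_l}{z-x_l}
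\quad\text{satisfies}\quad
|\widetilde F(z)|\le(m+2)^C\max_{|\zeta-z|\le2}|F(\zeta)|
\]
for all \(z\), where \(C\) depends only on \(A\) and \(s\).
\end{lemma}

\begin{proof}
A disk of radius \(t\) contains \(O(t+1)\) of the \(x_l\). Hence some circle
with center \(z\) and radius in \([1,2]\) stays at distance \(\gg1\) from all
of them. For \(\zeta\) on this circle, the same count gives
\(\sum_{l<m}|\zeta-x_l|^{-1}\ll\log(m+2)\). Therefore
\[
\prod_{l<m}\left|\frac{\zeta-y_l}{\zeta-x_l}\right|
\le\prod_{l<m}\left(1+\frac{2A}{|\zeta-x_l|}\right)\le(m+2)^C,
\]
and the maximum principle finishes the proof.
\end{proof}

\subsection{Extrapolation below the threshold}

\begin{proposition}[Extrapolation]
\label{prop:extrapolation}
Let \(0<\tau<\gamma s\). There are \(\varepsilon,\delta>0\) such that the
following holds for all large \(N\). If \(F\) is entire,
\(|F(z)|\le Me^{\tau|z|}\), and all jets of \(F\) of level less than \(N\)
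vanish, then
\[
|F^{(\sigma)}(\kappa_j+n)|\le Me^{-\delta N}
\]
for all \(j\), all \(\sigma<s_j\), and all \(n\) with
\(N\le n\le(1+\varepsilon)N\). The lower bound on \(N\) does not depend on
\(F\) or \(M\).
\end{proposition}

\begin{proof}
Fix \(\tau'\in(\tau,\gamma s)\) and put \(E=E_{\tau'/s}\). Then \(\capa E<1\).
Since \(\gamma<1\), the set \(E\) lies in \(\{\re u>0,\ |u|<3\}\). The Fekete
polynomials \(T_m\) of \(E\) are monic of degree \(m\), have their zeros in
\(E\), and satisfy \(\max_E|T_m|\le q^m\) for some \(q<1\) and all large \(m\)
\cite[Section~5.5]{Ransford1995}. Choose \(U>3\) and then \(\varepsilon>0\) so
that
\[
q_1=\frac{qU}{U-3}<1,\qquad q_1U^{\varepsilon}<1.
\]

Let \(\re x\ge m\), and let \(P_x\) be the polynomial of degree less than
\(m\) that interpolates the principal branch of \(u^x\) at the zeros of
\(T_m\). By Hermite's formula,
\[
u^x-P_x(u)=\frac{T_m(u)}{2\pi\ii}
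\int_{\mathcal C}\frac{v^x\dd v}{T_m(v)(v-u)},\qquad u\in E,
\]
where \(\mathcal C\) bounds the disk \(|v|<U\) slit along the negative axis.
On the circle, \(|T_m(v)|\ge(U-3)^m\). On the slit, \(|T_m(v)|\ge|v|^m\),
because the zeros have positive real part. Consequently,
\begin{equation}
\label{eq:power}
\max_{u\in E}|u^x-P_x(u)|\ll q_1^m\,U^{\re x-m}e^{\pi|\im x|}.
\end{equation}

Fix an integer \(N_*\ge3+\max_j|\kappa_j|\) and take \(m=s(N-N_*)\). Form
\(\widetilde F\) as in Lemma~\ref{lem:displacement}, with \(x_l=\lambda_l\)
and \(y_l=l/s\). Then \(|\widetilde F(z)|\ll MN^Ce^{\tau|z|}\). The Borel
transform \(\phi\) of \(\widetilde F\) is therefore \(O(MN^C)\) on
\(|\zeta|=\tau'\), and
\[
\widetilde F(z)=\frac1{2\pi\ii}\oint_{|\zeta|=\tau'}
\phi(\zeta)\,u^{sz}\dd\zeta,
\qquad u=e^{\zeta/s}\in E.
\]
Since \(\widetilde F(l/s)=0\) for \(l<m\), the integral is unchanged when
\(P_{sz}(u)\) is subtracted from \(u^{sz}\).

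Suppose that \(N\le n\le(1+\varepsilon)N\) and \(|z-\kappa_j-n|\le3\). Then
\(\im z=O(1)\) and \(0\le\re(sz)-m\le s\varepsilon N+O(1)\). By
\eqref{eq:power},
\[
|\widetilde F(z)|\ll MN^C(q_1U^\varepsilon)^{sN}.
\]
Lemma~\ref{lem:displacement}, with the two sequences interchanged, gives the
same bound for \(F\) on \(|z-\kappa_j-n|\le1\), with \(2C\) in place of \(C\).
The assertion follows from Cauchy's inequalities.
\end{proof}

\subsection{A triangular basis at the threshold}

\begin{proposition}[Triangular basis]
\label{prop:basis}
Assume that the shifts are real. There are entire functions \(\omega_m\),
\(m\in\N_0\), real on the real axis, such that
\[
\mathcal D_l\omega_m=0\quad(l<m),
\qquad
\mathcal D_m\omega_m=1,
\qquad
\sum_{m=0}^\infty|\omega_m(z)|\ll_\tau e^{\tau|z|}
\]
for every \(\tau>\gamma s\). The series converges locally uniformly.
\end{proposition}

\begin{proof}
Since \(\capa E_\gamma=1\), the exterior of \(E_\gamma\) is mapped conformally
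onto the exterior of the unit disk by a function \(\Phi(u)=u+O(1)\). For
\(\gamma<r<\pi\), put
\[
H_m(z)=\frac1{2\pi\ii}\oint_{\partial E_r}\frac{u^{sz}}{\Phi(u)^{m+1}}\dd u.
\]
This entire function is independent of \(r\), and it is real on the real axis
by symmetry. Expansion at infinity gives \(H_m(l/s)=0\) for \(0\le l<m\) and
\(H_m(m/s)=1\). Since \(|\Phi|>1\) on \(\partial E_r\), one has
\(|H_m(z)|\ll_r q_r^me^{sr|z|}\) with \(q_r<1\). Set
\[
\widetilde H_m(z)=H_m(z-\delta_m)
\prod_{l<m}\frac{z-\lambda_l}{z-\delta_m-l/s}.
\]
Then \(\mathcal D_l\widetilde H_m=0\) for \(l<m\), and
Lemma~\ref{lem:displacement} gives
\(|\widetilde H_m(z)|\ll_r(m+2)^Cq_r^me^{sr|z|}\). Moreover,
\[
\frac1{|\mathcal D_m\widetilde H_m|}
=\frac{\prod_{l<m}\bigl((m-l)/s\bigr)}
{\sigma_m!\prod_{l<m,\ \lambda_l\ne\lambda_m}|\lambda_m-\lambda_l|}
\ll\prod_{\substack{l<m\\\lambda_l\ne\lambda_m}}
\left(1+\frac{O(1)}{|\lambda_m-\lambda_l|}\right)
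\le(m+2)^{O(1)},
\]
because distinct nodes are uniformly separated. The functions
\(\omega_m=\widetilde H_m/\mathcal D_m\widetilde H_m\) have the required
properties.
\end{proof}

\section{The critical exponential type}
\label{sec:critical}

The estimates of Section~\ref{sec:interpolation} single out the value
\(\gamma s\). The next theorem shows that it is also the arithmetic threshold.

\begin{theorem}[Critical type for shifted progressions]
\label{thm:progressions}
Consider a dispersed node system of density \(s\).
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If \(f\) is integral on the system and \(\tau_1(f)<\gamma s\), then
\(f\) is an exponential polynomial \(\sum_\mu P_\mu(z)e^{\mu z}\) in which all
the numbers \(e^\mu\) are algebraic. If also \(\tau_1(f)<\pi\), then \(f\) is
a polynomial.
\item If the shifts are real, there is a continuum of integral functions with
\(\tau_1(f)=\gamma s\) that are not exponential polynomials.
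\end{enumerate}
\end{theorem}

Part~(i) is proved in two stages. The jets are first shown to satisfy
recurrences with polynomial coefficients. The irrational differences then
force recurrences with constant coefficients.

\subsection{Propagation of overdetermined recurrences}

The first stage uses an algebraic lemma. Once a sequence has obeyed several
recurrences for long enough, any nonsingular one among them enforces all the
others.

\begin{lemma}[Propagation]
\label{lem:propagation}
Let \(0\le d\le D\) and let \(V\) be a finite set. For \(v\in V\) and
\(0\le l\le d\), let \(P_{v,l}(t)\) be an \(e\times e\) matrix of complex
polynomials of degree at most \(D\). For a sequence \(y(n)\in\C^e\), consider
the relations
\[
\mathcal R(v,n):\qquad\sum_{l=0}^dP_{v,l}(n)\,y(n+l)=0.
\]
Let \(n_0\le n_1\le n_2\) be integers with \(n_1-n_0\ge4e^2(D+1)^2\), and
assume the following.
\begin{enumerate}[label=\textnormal{(\alph*)}]
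\item \(\mathcal R(v,n)\) holds for all \(v\in V\) and \(n_0\le n\le n_1\).
\item For each \(n\) with \(n_0\le n\le n_2\), the relation
\(\mathcal R(v,n)\) holds for some \(v\in V\) with \(\det P_{v,d}(n)\ne0\).
\end{enumerate}
Then \(\mathcal R(v,n)\) holds for all \(v\in V\) and \(n_0\le n\le n_2\).
\end{lemma}

\begin{proof}
For \(k\ge0\), consider the linear system
\begin{equation}
\label{eq:generic}
\sum_{l=0}^dP_{v,l}(t+i)\,y_{i+l}(t)=0,
\qquad v\in V,\quad0\le i\le k,
\end{equation}
in unknowns \(y_0,\ldots,y_{d+k}\in\C(t)^e\). Let \(W_k\) be the space of
initial segments \((y_0,\ldots,y_d)\) of its solutions. These spaces decrease,
so \(W_{k+1}=W_k\) for some \(k\le e(d+1)\). Fix this \(k\) and write
\(W=W_k\).

For an integer \(n\), let \(W(n)\) be the set of values at \(t=n\) of those
elements of \(W\) that have no pole there. Put
\(\mathbf y_n=(y(n),\ldots,y(n+d))\). If \(\mathbf y_n\in W(n)\), then
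\(\mathcal R(v,n)\) holds for every \(v\), by the equations with \(i=0\).

The system \eqref{eq:generic} has at most \(2e^2(D+1)\) scalar unknowns. A
nonzero minor of maximal size therefore has degree at most \(2e^2(D+1)D\), and
it does not vanish at some integer \(n\in[n_0,n_1-k]\). By Cramer's rule, every
solution of the system specialized at this \(n\) is the value of a solution
that is regular at \(n\). Hence (a) gives \(\mathbf y_n\in W(n)\).

It remains to show that \(\mathbf y_n\in W(n)\) implies
\(\mathbf y_{n+1}\in W(n+1)\) when \(n_0\le n<n_2\). Lift \(\mathbf y_n\) to an
element \((y_0,\ldots,y_d)\) of \(W\). Since \(W=W_{k+1}\), there is
\(y_{d+1}\in\C(t)^e\) with
\[
\bigl(y_1(t-1),\ldots,y_{d+1}(t-1)\bigr)\in W.
\]
Take the index \(v\) supplied by (b) at \(n+1\). In the identity
\(\sum_lP_{v,l}(t+1)y_{l+1}(t)=0\), the matrix multiplying \(y_{d+1}\) is
invertible at \(t=n\). Thus \(y_{d+1}\) is regular at \(n\), and
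\(\mathcal R(v,n+1)\) shows that its value is \(y(n+d+1)\). This gives
\(\mathbf y_{n+1}\in W(n+1)\).
\end{proof}

\subsection{Recurrences for the jets}

\begin{proposition}[Recurrences with polynomial coefficients]
\label{prop:recurrence}
Let \(f\) be integral on a node system of density \(s\), with
\(\tau_1(f)<\gamma s\). Then, for all \(j\) and all \(\sigma<s_j\), the series
\[
G_{j,\sigma}(z)=\sum_{n=0}^\infty f^{(\sigma)}(\kappa_j+n)z^n
\]
satisfies a nontrivial linear differential equation over \(\Q(z)\).
\end{proposition}

\begin{proof}
Fix \(\tau>0\) with \(\tau_1(f)<\tau<\gamma s\), and take
\(\varepsilon,\delta\) from Proposition~\ref{prop:extrapolation}. Implied
constants depend only on \(f\), \(\tau\) and the node system.

Let \(\K\subset\C\) be a finite Galois extension of \(\Q\) containing the
shifts, with group \(\Gal\). Let \(\Lambda\) be the additive group generated
by all conjugates of the shifts, and let \(\rho\) be its rank. Choose an
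integer \(b\ge1\) such that \(b\Lambda\) consists of algebraic integers. Put
\[
\|v\|=\max_{g\in\Gal}|gv|,
\qquad
\Lambda(r)=\{v\in\Lambda:\|v\|\le r\},
\qquad
c=1+\max_{i,j}\|\kappa_i-\kappa_j\|.
\]
The group \(\Lambda\) is discrete for this norm, so
\(r^\rho\ll\#\Lambda(r)\ll r^\rho\) for \(r\ge1\).

For polynomials \(A_0,\ldots,A_{D-1}\in\Z[t]\) of degree less than \(D\),
define
\[
F_w(z)=\sum_{l<D}A_l(z+w)f(z+l),
\qquad
Y_j(v,n)=J_{j,n}F_{v-\kappa_j}.
\]
The entry of index \(\sigma\) of \(Y_j(v,n)\) is
\begin{equation}
\label{eq:Y}
\sum_{l<D}\sum_{\sigma'\le\sigma}\binom{\sigma}{\sigma'}
A_l^{(\sigma-\sigma')}(n+v)\,f^{(\sigma')}(\kappa_j+n+l).
\end{equation}
This is a polynomial in \(v\) of degree less than \(D\) with integer
coefficients. For \(v\in\Lambda\), the entries of \(b^DY_j(v,n)\) are thus
algebraic integers, and
\begin{equation}
\label{eq:Galois}
gY_j(v,n)=Y_j(gv,n),\qquad g\in\Gal.
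\end{equation}
Denote by \(S(r,N)\) the statement that \(Y_j(v,n)=0\) for all \(j\), all
\(v\in\Lambda(r)\), and all \(0\le n<N\).

\medskip
\noindent\emph{Construction.}
Let \(R\) be a large integer, and set
\[
r_0=R^3,\qquad D=R^{3\rho+2},\qquad N_0=R^{3\rho+3}.
\]
After multiplication by \(b^D\) and expansion in an integral basis of \(\K\),
the statement \(S(2r_0,N_0)\) becomes a system of
\(O(R^{3\rho}N_0)=O(D^2/R)\) linear equations in the \(D^2\) coefficients of
the \(A_l\). The equations have integer coefficients of size
\(\exp O(N_0+D\log N_0)=\exp O(N_0)\). By \ref{A:Siegel}, there is a nonzero
solution whose largest entry \(H\) in modulus satisfies
\begin{equation}
\label{eq:height}
\log H\ll N_0/R=R^{3\rho+2}.
\end{equation}
Fix this solution. Since \(\tau>\tau_1(f)\), one has
\(|F_w(z)|\le Me^{\tau|z|}\) whenever \(|w|\le2r_0+\max_j|\kappa_j|\), with
\(\log M\ll\log H+D\log N_0\). For large \(R\), it follows that
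\(b^DM<e^{\delta N_0}\).

\medskip
\noindent\emph{Extrapolation with loss of the boundary.}
Write \(N^+=\lfloor(1+\varepsilon)N\rfloor+1\). For \(c\le r\le2r_0\) and
\(N\ge N_0\), one has
\begin{equation}
\label{eq:step}
S(r,N)\ \Longrightarrow\ S(r-c,N^+).
\end{equation}
Indeed, fix \(j\), \(v\in\Lambda(r-c)\) and \(g\in\Gal\), and put
\(w=gv-\kappa_j\). For every \(i\), the point \(w+\kappa_i\) lies in
\(\Lambda(r)\), so \(J_{i,n}F_w=Y_i(w+\kappa_i,n)=0\) for \(n<N\). Let
\(N\le n<N^+\). By Proposition~\ref{prop:extrapolation} and
\eqref{eq:Galois}, the entries of \(gY_j(v,n)=J_{j,n}F_w\) have modulus at
most \(Me^{-\delta N}\). All conjugates of the entries of \(b^DY_j(v,n)\)
therefore have modulus less than one. Being algebraic integers, these entries
vanish.

Applying \eqref{eq:step} \(\lfloor r_0/c\rfloor\) times gives \(S(r_0,N_1)\)
for an integer \(N_1\ge N_0\) with
\begin{equation}
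\label{eq:N1}
\log N_1\gg R^3.
\end{equation}

\medskip
\noindent\emph{Recovery of the boundary.}
Let \(d\) be the largest index with \(A_d\ne0\). Suppose that \(n\ge2r_0\) and
that \(A_d(n+v)=0\) for all \(v\in\Lambda(r_0-c)\). The Mahler measure of
\(A_d\) is then at least \((n/2)^{\#\Lambda(r_0-c)}\), and it is at most
\(DH\). By \eqref{eq:height}, this forces \(\log n\ll R^2\). In view of
\eqref{eq:N1}, for large \(R\) every \(n\ge N_1/2\) therefore admits a point
\(v\in\Lambda(r_0-c)\) with \(A_d(n+v)\ne0\).

Fix \(j\) and put \(y(n)=J_{j,n}f\). By \eqref{eq:Y}, the equation
\(Y_j(v,n)=0\) is a relation \(\mathcal R(v,n)\) as in
Lemma~\ref{lem:propagation}, with \(e=s_j\) and
\(\det P_{v,d}(n)=A_d(n+v)^{s_j}\). Assume \(S(r_0,N)\) for some \(N\ge N_1\),
and take
\[
V=\Lambda(r_0),\qquad n_0=\lceil N_1/2\rceil,
\qquad n_1=N-1,\qquad n_2=N^+-1.
\]
The condition on \(n_1-n_0\) follows from \eqref{eq:N1}, and (a) follows from
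\(S(r_0,N)\). Hypothesis (b) follows from \(S(r_0-c,N^+)\), which is given by
\eqref{eq:step}, and from the preceding paragraph. The lemma, applied for each
\(j\), yields \(S(r_0,N^+)\).

By induction, \(Y_j(0,n)=0\) for all \(n\). For \(\sigma=0\), formula
\eqref{eq:Y} then gives a nontrivial recurrence with polynomial coefficients.
For \(\sigma>0\), it gives the same recurrence with an inhomogeneous term
formed from the lower derivatives. Induction on \(\sigma\) shows that each
\(G_{j,\sigma}\) satisfies a linear differential equation over \(\Q(z)\).
\end{proof}

\subsection{Separation of exponents and completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:progressions}]
\emph{Proof of \textnormal{(i)}.}
By Proposition~\ref{prop:recurrence}, the result \ref{A:G} applies to every
\(G_{j,\sigma}\). Work on a small sector at the origin. Let \(\mathcal O\) be
the space of polynomials in \(\log z\) whose coefficients are convergent
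Puiseux series. All solutions of the minimal equation of \(G_{j,\sigma}\)
belong to \(\mathcal O\). Spaces \(z^\alpha\mathcal O\) with exponents
\(\alpha\) distinct modulo \(\Q\) are linearly independent, since the local
monodromy has different generalized eigenvalues on them.

Fix \(j\), and put \(I=\{i:\kappa_i-\kappa_j\notin\Q\}\). Let \(\mathcal S\)
be the span of the functions
\[
z^{\kappa_i}(\log z)^ay(z),\qquad i\in I,\quad0\le a<s_i,
\]
where \(y\) solves the minimal equation of some \(G_{i,\sigma}\). Products and
sums of solution spaces span solution spaces. Hence \(\mathcal S\) is the full
solution space of a nonzero operator
\[
L=\sum_{h=0}^{h_0}z^hB_h(\vartheta),
\qquad\vartheta=z\frac{\mathrm d}{\mathrm dz},\quad B_h\in\C[t].
\]
By the choice of \(I\),
\begin{equation}
\label{eq:disjoint}
\mathcal S\cap z^{\kappa_j}\mathcal O=\{0\}.
\end{equation}

Put \(G_i(z,x)=\sum_{\sigma<s_i}G_{i,\sigma}(z)x^\sigma/\sigma!\) and
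\(F(t)=\sum_hB_h(t-h)f(t-h)\). For every \(i\in\{1,\ldots,p\}\), termwise
application of \(L\) gives
\begin{equation}
\label{eq:Mellin}
z^{-\kappa_i-x}L\bigl(z^{\kappa_i+x}G_i(z,x)\bigr)
\equiv Q_i(z,x)+\sum_{n\ge h_0}F(\kappa_i+n+x)z^n
\pmod{x^{s_i}},
\end{equation}
where \(Q_i\) is a polynomial of degree less than \(h_0\) in \(z\). For
\(i\in I\), the left-hand side vanishes, so \(J_{i,n}F=0\) for \(n\ge h_0\).
As the system is dispersed,
\[
\tau_1(F)\le\tau_1(f)<\gamma s<\frac{\pi s}{3}\le\pi\sum_{i\in I}s_i.
\]
Lemma~\ref{lem:Carlson} gives \(F=0\). For \(i=j\), formula
\eqref{eq:Mellin} now reads
\begin{equation}
\label{eq:inhomogeneous}
\sum_hz^hB_h(\vartheta+\kappa_j+x)\,G_j(z,x)\equiv Q_j(z,x)
\pmod{x^{s_j}}.
\end{equation}

Continue the functions \(G_{j,\sigma}\) along a closed path that avoids the
singularities of their equations. Let \(V_\sigma\) be the continuation minus
the original function. It solves the minimal equation of \(G_{j,\sigma}\), so
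\(V_\sigma\in\mathcal O\). Since \(Q_j\) is single-valued,
\(\sum_\sigma V_\sigma x^\sigma/\sigma!\) satisfies \eqref{eq:inhomogeneous}
with right-hand side zero. If \(\sigma\) were the least index with
\(V_\sigma\ne0\), the coefficient of \(x^\sigma\) would give
\(L(z^{\kappa_j}V_\sigma)=0\), contrary to \eqref{eq:disjoint}. Thus every
\(G_{j,\sigma}\) is a single-valued solution of a Fuchsian equation, and hence
a rational function.

This holds for each \(j\). Let \(\sum_hq_hz^h\in\Q[z]\) be a common
denominator of all the \(G_{j,\sigma}\). The jets of \(\sum_hq_hf(t-h)\)
vanish at all large levels, so this function is zero by
Lemma~\ref{lem:Carlson}. Thus \(f\) satisfies a difference equation with
constant rational coefficients. Decomposition according to its characteristic
roots writes \(f\) as a finite sum of terms \(t^ae^{\mu t}\psi(t)\), where
\(e^\mu\) is algebraic and \(\psi\) is entire, of exponential type and of
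period one. Such a function \(\psi\) is a trigonometric polynomial. This
proves the first assertion.

Suppose that \(\tau_1(f)<\pi\). Distinct frequencies \(\mu\) of \(f\) then
give distinct numbers \(e^\mu\). For each frequency, a suitable polynomial in
the unit shift, with algebraic coefficients, therefore transforms \(f\) into
\(Ce^{\mu t}\) with \(C\ne0\). This function has algebraic values at all the
shifts. Taking \(\kappa_i-\kappa_j\) irrational, one finds that \(e^\mu\) and
\(e^{(\kappa_i-\kappa_j)\mu}\) are both algebraic. By \ref{A:trans},
\(\mu=0\), so \(f\) is a polynomial.

\medskip
\noindent\emph{Proof of \textnormal{(ii)}.}
Take the functions \(\omega_m\) of Proposition~\ref{prop:basis}. Choose
\(c_m\in[0,2)\) successively so that
\[
c_m+\sum_{l<m}c_l\,\mathcal D_m\omega_l\in\Z.
\]
There are two choices at every step. Each sum \(f=\sum_mc_m\omega_m\) is
integral and has type at most \(\gamma s\), and different choices give
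different jets. The jets of an integral exponential polynomial form integer
sequences that satisfy recurrences with constant coefficients, and only
countably many such sequences exist. Hence a continuum of the sums are not
exponential polynomials. By (i), their type equals \(\gamma s\).
\end{proof}

\section{Derivatives of all orders at finitely many points}
\label{sec:points}

In this section the nodes are finite in number and have infinite multiplicity.
For distinct points \(a_1,\ldots,a_k\), put
\begin{equation}
\label{eq:theta}
\theta=\prod_{i<j}|a_i-a_j|^{-2/k},
\qquad
\beta_j=-\log\theta-\sum_{i\ne j}\log|a_i-a_j|.
\end{equation}
Then \(\beta_1+\cdots+\beta_k=0\). Write also \(\Psi(x)=x\log x-x\), with
\(\Psi(0)=0\).

\begin{theorem}[Sharp type in Chudnovsky's theorem]
\label{thm:points}
Let \(a_1,\ldots,a_k\) be distinct algebraic numbers, not all congruent modulo
\(\Q\). Consider the transcendental entire functions \(f\) with
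\(f^{(n)}(a_j)\in\Z\) for all \(j\) and all \(n\in\N_0\).
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Every such function satisfies \(\tau_k(f)\ge\theta\).
\item If the points are real, a continuum of such functions satisfy
\(\tau_k(f)=\theta\).
\end{enumerate}
\end{theorem}

The constant \(\theta\) and interpolation constructions of the kind used for
(ii) go back to the work of Sato and Straus \cite{SatoStraus1964}. The new
assertion is (i).

\begin{proof}
\emph{Proof of \textnormal{(i)}.}
Let \(f\) have integer derivatives at the points, and let \(\theta'>0\)
satisfy \(\tau_k(f)<\theta'<\theta\). It will be shown that \(f\) is a
polynomial. Put \(\delta=\log(\theta/\theta')\).

Let \(\K\subset\C\) be a finite Galois extension of \(\Q\) containing the
points, with group \(\Gal\). Write \(a_j=r_j+b_j\), where \(r_j\in\Q\) and
\(b_j\) has trace zero. In this proof, \(\Lambda\) denotes the group generated
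by all \(g(b_i-b_j)\) with \(g\in\Gal\). It is nonzero by hypothesis, and its
elements have trace zero. It is a lattice, of rank \(\rho\) say, for the
\(\Gal\)-invariant inner product
\(\langle v,w\rangle=\re\sum_g(gv)\overline{(gw)}\). The corresponding norm is
denoted by \(\|\cdot\|\).

For integers \(c_{h,l}\) and \(w\in\Lambda\), define
\[
F_{j,w}(x)=\sum_{h,l<D}c_{h,l}\,(x+r_j+w)^hf^{(l)}(a_j+x),
\]
and let \(o_j(w)\) be its order of vanishing at \(x=0\). One has
\begin{equation}
\label{eq:two-symmetries}
g\bigl(F_{j,w}^{(n)}(0)\bigr)=F_{j,gw}^{(n)}(0),
\qquad
F_{j,w}(x+a_i-a_j)=F_{i,w+b_i-b_j}(x).
\end{equation}
There is a fixed integer \(b\ge1\) such that all the numbers
\(b^DF_{j,w}^{(n)}(0)\) are algebraic integers.

\medskip
\noindent\emph{The profile.}
Let \(B\ge\rho+12\) be a large constant, and let \(R_0\) be large in terms of
\(B\). Implied constants below do not depend on \(B\) or \(R_0\). For real
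\(R\ge R_0\), put \(\ell=B\log R\), so that \(\ell\le R\). With
\(x_+=\max\{x,0\}\), define
\[
\varphi(w)=(R^2-\|w\|^2)_+,
\qquad
u(w)=R^B\varphi(w)^2,
\qquad
\nu_j(w)=\Bigl(1+\frac{\beta_j}{\ell}\Bigr)u(w).
\]
Consider the conditions
\begin{equation}
\label{eq:profile}
o_j(w)\ge\nu_j(w),\qquad j\in\{1,\ldots,k\},\quad w\in\Lambda.
\end{equation}
Take \(D=\lceil R_0^{B-1}\rceil\). For \(R=R_0\), the conditions amount to
\(O(R_0^{B+4+\rho})\) linear equations in the \(c_{h,l}\), with integer
coefficients of modulus at most \(\exp(R_0^{B+5})\). By \ref{A:Siegel}, they
have a nonzero solution with \(\log\max|c_{h,l}|\ll R_0^{\rho+11}\le R_0^B\).
Fix this solution.

The main claim is that \eqref{eq:profile} holds for arbitrarily large \(R\).
Otherwise, let \(R\) be the supremum of the values for which it holds. The
functions \(\nu_j(w)\) are continuous in \(R\), and a ball contains finitely
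many lattice points. Hence \eqref{eq:profile} holds at \(R\), and there is a
pair \((j,w)\) with \(\|w\|\le R\) and \(o_j(w)=\nu_j(w)\). Put
\[
n=\nu_j(w),\qquad\xi=F_{j,w}^{(n)}(0)\ne0,
\qquad\varphi=\varphi(w),\qquad u=u(w),\qquad\eta=R^{B+1}(\varphi+R).
\]

\medskip
\noindent\emph{The conjugates of \(\xi\).}
Since \(\Psi'(x)=\log x\), one has
\begin{equation}
\label{eq:Psi}
\ell(y-x)-R^B\le\Psi(y)-\Psi(x)\le\Bigl(1+\frac5B\Bigr)\ell(y-x),
\qquad0\le x\le y\le R^{B+5}.
\end{equation}
Fix \(g\in\Gal\), and put
\[
w_{g,i}=gw+b_i-b_j,
\qquad
n_i=\lceil\nu_i(w_{g,i})\rceil,
\qquad
\bar n=\frac1k\sum_in_i,
\qquad
\bar u_g=\frac1k\sum_iu(w_{g,i}).
\]
Here \(n_j=n\), because \(\|gw\|=\|w\|\). By \eqref{eq:two-symmetries} and
\eqref{eq:profile}, the function \(F_{j,gw}\) is divisible by
\(\prod_i(x-a_i+a_j)^{n_i}\). Let \(\varrho=(\bar n/\theta')^{1/k}\). On the
circle \(|x|=\varrho+\max_i|a_i-a_j|\), this product has modulus at least
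\(\varrho^{k\bar n}\), and Cauchy's inequalities give
\(\log|F_{j,gw}(x)|\le\theta'\varrho^k+O(R^B)\). The maximum principle for the
quotient yields
\begin{equation}
\label{eq:Schwarz}
\log|g\xi|\le\log n!+\sum_{i\ne j}n_i\log|a_i-a_j|
-\Psi(\bar n)+\bar n\log\theta'+O(R^B).
\end{equation}

The terms are estimated in turn. Since \(\varphi(w_{g,i})=\varphi+O(R)\), one
has \(u(w_{g,i})=u+O(\eta)\), and hence \(n_i=u+O(\eta+u/B)\). Stirling's
formula and \eqref{eq:Psi} give
\[
\log n!=\Psi(u)+\beta_ju+O(\eta+u/B).
\]
The identity \(\sum_i\beta_i=0\) gives \(\bar n=\bar u_g+O(\eta/\ell)\), so
\(\Psi(\bar n)=\Psi(\bar u_g)+O(\eta)\) by \eqref{eq:Psi}. Substitution in
\eqref{eq:Schwarz}, together with \eqref{eq:theta}, gives
\[
\log|g\xi|\le\Psi(u)-\Psi(\bar u_g)-\delta u+O(\eta+u/B).
\]
On the other hand, \(\sum_g\log|g\xi|\ge-O(D)\), since \(b^D\xi\) is a nonzero
algebraic integer. Let \(u^*\) be the mean of \(u(w_{g,i})\) over all pairs
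\((g,i)\). Average over \(g\) and use the convexity of \(\Psi\). For \(B\)
large enough, the result is
\begin{equation}
\label{eq:averaged}
\Psi(u^*)-\Psi(u)+\frac\delta2u\le O(\eta).
\end{equation}

\medskip
\noindent\emph{Convexity at the boundary.}
One has \(\varphi(w_{g,i})=(\varphi+X_{g,i})_+\), where
\[
X_{g,i}=Z_{g,i}-\|b_i-b_j\|^2,
\qquad
Z_{g,i}=-2\langle gw,b_i-b_j\rangle.
\]
The numbers \(Z_{g,i}\) have mean zero, because \(w\) has trace zero. For
fixed \(j\), the vectors \(g^{-1}(b_i-b_j)\) generate \(\Lambda\), so
\(\max|Z_{g,i}|\gg\|w\|\). Together these facts give
\(\max Z_{g,i}\gg\|w\|\). Averaging the elementary inequality
\[
(\varphi+X)_+^2\ge\varphi^2+2\varphi X+(X_+)^2
\]
over \(X=X_{g,i}\) therefore gives
\[
u^*-u\ge R^B\bigl(C_1\|w\|^2-C_2(\varphi+1)\bigr)
\]
with constants \(C_1,C_2>0\). By \eqref{eq:Psi}, applied separately when
\(u^*\ge u\) and when \(u^*<u\),
\[
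\Psi(u^*)-\Psi(u)\ge
R^B\bigl(C_1\ell\|w\|^2-2C_2\ell(\varphi+1)-1\bigr).
\]
Insert this in \eqref{eq:averaged} and divide by \(R^B\). As \(\ell\le R\),
the outcome is
\[
\ell\|w\|^2+\varphi^2\ll R\varphi+R^2.
\]
It follows first that \(\varphi\ll R\), and then that
\(\|w\|^2\ll R^2/\ell\). For large \(R_0\), this contradicts
\(\|w\|^2+\varphi=R^2\). The claim is proved.

\medskip
\noindent\emph{Conclusion.}
Letting \(R\to\infty\) in \eqref{eq:profile} shows that \(F_{1,w}=0\) for
every \(w\) in the infinite set \(\Lambda\). The function \(F_{1,w}\) is a
polynomial in \(w\). If \(h\) is the largest index for which some \(c_{h,l}\)
is nonzero, the coefficient of \(w^h\) gives \(\sum_lc_{h,l}f^{(l)}=0\). Hence
\(f\) is an exponential polynomial with algebraic frequencies. For each
frequency \(\mu\), a polynomial in \(\mathrm d/\mathrm dz\) with algebraic
coefficients transforms \(f\) into \(Ce^{\mu z}\) with \(C\ne0\). Thus
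\(e^{\mu(a_1-a_2)}\) is algebraic, and \(\mu=0\) by \ref{A:trans}. Therefore
\(f\) is a polynomial.

\medskip
\noindent\emph{Proof of \textnormal{(ii)}.}
For large integers \(t\), consider the multi-indices with components
\(\lfloor t+\beta_it/\log t\rfloor\). The components are nondecreasing, tend
to infinity, and have bounded increments. Refine this sequence so that one
component increases by one at each step. Each \(t\) accounts for a bounded
number of steps.

Suppose that step \(m\) starts at \((n_1,\ldots,n_k)\) and increases \(n_j\).
Put
\[
\omega_m(z)=\frac{(z-a_j)^{n_j}}{n_j!}
\prod_{i\ne j}\left(\frac{z-a_i}{a_j-a_i}\right)^{n_i}.
\]
Then \(\omega_m^{(n_j)}(a_j)=1\), and \(\omega_m\) vanishes to order \(n_i\)
at each \(a_i\). Its degree is \(kt+O(1)\). By Stirling's formula and
\eqref{eq:theta},
\[
n_j!\prod_{i\ne j}|a_j-a_i|^{n_i}=t!\,\theta^{-t}e^{o(t)}.
\]
With \(A=1+\max_i|a_i|\), it follows for every \(\theta''>\theta\) that
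\[
\sum_m|\omega_m(z)|\ll_{\theta''}
(|z|+A)^{O(1)}\exp\bigl(\theta''(|z|+A)^k\bigr).
\]
Choose \(c_m\in[0,2)\) successively so that the derivative of order \(n_j\) of
\(\sum_{l\le m}c_l\omega_l\) at \(a_j\) is an integer. There are two choices
at each step. The derivatives of order below the initial multi-index are all
zero. This gives a continuum of functions \(f=\sum_mc_m\omega_m\) with integer
derivatives at the points and with \(\tau_k(f)\le\theta\). Only countably many
of them are polynomials, and (i) applies to the others.
\end{proof}

\section{Reductions to small configurations}
\label{sec:reductions}

For node systems of density two or three, the threshold lies below \(\pi\).
It then separates polynomials directly from transcendental functions.

\begin{corollary}[Densities two and three]
\label{cor:small}
Consider a node system of density \(s\in\{2,3\}\) whose shifts are real and
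not all congruent modulo \(\Q\). The least exponential type of a
transcendental entire function that is integral on the system is \(\gamma s\).
\end{corollary}

\begin{proof}
Each class modulo \(\Q\) has density at most \(s-1\le2s/3\), so the system is
dispersed. Since \(\gamma s<3<\pi\), Theorem~\ref{thm:progressions} gives the
result.
\end{proof}

\begin{example}
For every real algebraic irrational \(\kappa\), the conditions
\(f(n),f(n+\kappa)\in\Z\) have the threshold \(2\gamma\approx1.69\). Adding
the condition \(f'(n)\in\Z\) raises it to \(3\gamma\approx2.53\). If instead
all derivatives are required to be integers at \(0\) and \(\kappa\),
Theorem~\ref{thm:points} gives the least type \(1/|\kappa|\) at order two.
\end{example}

\begin{remark}[Both hypotheses on the shift are needed]
The function \(4^z\) has integer values at \(n\) and \(n+\frac12\). The
function \(2^z\) has integer values at \(n\) and \(n+\log_23\). Both have type
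less than \(2\gamma\). Corollary~\ref{cor:small} therefore extends neither to
rational nor to transcendental shifts.
\end{remark}

\section{Conclusions and outlook}
\label{sec:outlook}

Two exact thresholds have been obtained for integer data at incommensurable
real algebraic nodes. On a dispersed union of progressions, the critical
exponential type is Pisot's constant times the density. At finitely many
points, the critical type is a power of the Vandermonde product. In both cases
the answer is the one suggested by interpolation alone, with no contribution
from the arithmetic of the nodes.

The following questions are not answered by these results.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item Does Theorem~\ref{thm:progressions} hold for systems that are not
dispersed? The case \(p=1\) is Gelfond's problem.
Proposition~\ref{prop:recurrence} remains valid there, but the exponents can
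no longer be separated.
\item Suppose that the differences of the shifts are pairwise irrational. Must
the exponential polynomials in Theorem~\ref{thm:progressions} be polynomials
for every \(s\)? For \(\gamma s>\pi\), this involves linear relations among
numbers of the form \(e^{\pi\ii m\kappa_j}\).
\item What are the exact thresholds for nonreal nodes? The lower bounds proved
here still apply, whereas the two constructions use real data.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Andre2000}
Y.~Andr\'e, \emph{S\'eries Gevrey de type arithm\'etique, I. Th\'eor\`emes de
puret\'e et de dualit\'e}, Ann. of Math. \textbf{151} (2000) 705--740.

\bibitem{Baker1975}
A.~Baker, \emph{Transcendental Number Theory}, Cambridge University Press,
1975.

\bibitem{Boas1954}
R.~P. Boas, \emph{Entire Functions}, Academic Press, 1954.

\bibitem{Buck1948}
R.~C. Buck, \emph{Integral valued entire functions}, Duke Math. J.
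\textbf{15} (1948) 879--891.

\bibitem{BundschuhZudilin2004}
P.~Bundschuh and W.~Zudilin, \emph{On theorems of Gelfond and Selberg
concerning integral-valued entire functions}, J. Approx. Theory \textbf{130}
(2004) 164--178.

\bibitem{Chudnovsky1979}
G.~V. Chudnovsky, \emph{A new method for the investigation of arithmetical
properties of analytic functions}, Ann. of Math. \textbf{109} (1979) 353--376.

\bibitem{DGS1994}
B.~Dwork, G.~Gerotto, and F.~J. Sullivan, \emph{An Introduction to
\(G\)-Functions}, Annals of Mathematics Studies 133, Princeton University
Press, 1994.

\bibitem{Gelfond1929}
A.~O. Gelfond, \emph{Sur un th\'eor\`eme de M.~G.~P\'olya}, Atti Accad. Naz.
Lincei \textbf{10} (1929) 569--574.

\bibitem{Gramain1981}
F.~Gramain, \emph{Sur le th\'eor\`eme de Fukasawa--Gel'fond}, Invent. Math.
\textbf{63} (1981) 495--506.

\bibitem{GMW1986}
F.~Gramain, M.~Mignotte, and M.~Waldschmidt, \emph{Valeurs alg\'ebriques de
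fonctions analytiques}, Acta Arith. \textbf{47} (1986) 97--121.

\bibitem{PerelliZannier1984}
A.~Perelli and U.~Zannier, \emph{On recurrent mod \(p\) sequences}, J. Reine
Angew. Math. \textbf{348} (1984) 135--146.

\bibitem{Pisot1946}
C.~Pisot, \emph{Sur les fonctions arithm\'etiques analytiques \`a croissance
exponentielle}, C. R. Acad. Sci. Paris \textbf{222} (1946) 988--990.

\bibitem{Polya1915}
G.~P\'olya, \emph{\"Uber ganzwertige ganze Funktionen}, Rend. Circ. Mat.
Palermo \textbf{40} (1915) 1--16.

\bibitem{Ransford1995}
T.~Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge
University Press, 1995.

\bibitem{SatoStraus1964}
D.~Sato and E.~G. Straus, \emph{Rate of growth of Hurwitz entire functions and
integer valued entire functions}, Bull. Amer. Math. Soc. \textbf{70} (1964)
303--307.

\bibitem{Selberg1941}
A.~Selberg, \emph{\"Uber einen Satz von A.~Gelfond}, Arch. Math. Naturvid.
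\textbf{44} (1941) 159--170.

\bibitem{Straus1950}
E.~G. Straus, \emph{On entire functions with algebraic derivatives at certain
algebraic points}, Ann. of Math. \textbf{52} (1950) 188--198.

\bibitem{Waldschmidt1978}
M.~Waldschmidt, \emph{P\'olya's theorem by Schneider's method}, Acta Math.
Acad. Sci. Hungar. \textbf{31} (1978) 21--25.

\bibitem{Waldschmidt2020}
M.~Waldschmidt, \emph{Integer-valued functions, Hurwitz functions and related
topics: a survey}, arXiv:2002.01223 (2020).

\bibitem{Welter2005}
M.~Welter, \emph{Sur un th\'eor\`eme de Gel'fond--Selberg et une conjecture de
Bundschuh--Shiokawa}, Acta Arith. \textbf{116} (2005) 363--385.

\end{thebibliography}

\end{document}
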